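\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm,includefoot]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathcal{P}}

\title{Strong immersions of multistars by augmenting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a large star is strongly immersed in a graph $G$, and that each of its leaves is
$k$-edge-connected to its center in $G$. Dvo\v{r}\'ak and Klimo\v{s}ov\'a proved that $n$ of the leaves can
then be joined to the center by $k$ paths each, so that all the paths together form a strong immersion of a
star with $k$-fold edges. We give a short proof of this theorem, in which every chosen leaf gains one path
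at a time and a sixth of the leaves survive each round. The only result we quote is the augmenting path
criterion for maximum flows. The proof also lowers the required number of leaves from $k^{O(k)}n$ to
$6^{k-1}n$. In particular, a $k$-edge-connected graph in which some vertex has $6^{k-1}n$ distinct
neighbors contains a strong immersion of every $n$-vertex graph of maximum degree at most $k$.
\end{abstract}

All graphs are finite and may have loops and parallel edges; a loop counts twice towards the degree.
For distinct vertices $u$ and $v$ of a graph $G$, we write $\lambda_G(u,v)$ for the largest number of pairwise
edge-disjoint paths between them. By Menger's theorem, this is also the least size of an edge cut separating them.

A topological minor represents the edges of one graph by internally vertex-disjoint paths in another.
Asking only for edge-disjointness leads to immersions. Formally, an \emph{immersion} $\theta$ of $H$ in $G$
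sends the vertices of $H$ to distinct vertices of $G$, and the edges of $H$ to pairwise edge-disjoint connected
subgraphs of $G$, subject to the following rules:
\begin{itemize}
\item the image of an edge with ends $u$ and $v$ contains $\theta(u)$ and $\theta(v)$, and
\item the image of a loop at $v$ contains a cycle through $\theta(v)$.
\end{itemize}
It is \emph{strong} if $\theta(v)$ lies in $\theta(e)$ only when $v$ is an end of $e$. Immersions that need not
be strong are also called \emph{weak}.

Much of the theory of graph minors has a counterpart in this setting. The graphs that exclude a fixed weak
immersion were described by DeVos et al.~\cite{dmms} and by Wollan~\cite{wollan}, and those that exclude a
fixed strong immersion by Dvo\v{r}\'ak and Wollan~\cite{dw}. Chudnovsky et al.~\cite{cdks} found large
strongly immersed grids in $4$-edge-connected graphs of large tree-width. Large degree is another source of
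immersions, and it is studied by means of the following graphs.

A \emph{multistar} is a connected loopless graph $H$ with a specified vertex $c(H)$, the \emph{center}, that is an
end of every edge. The remaining vertices are the \emph{rays}, and they form the set $R(H)$.
The multistar $S_{n,k}$ has $n$ rays, each of degree $k$. Its importance is that it contains a strong immersion
of every $n$-vertex graph of maximum degree at most $k$.

Following Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{dk}, we call a multistar $H$ together with a strong immersion
$\sigma$ of $H$ in $G$ a \emph{$k$-system of magnitude $d$} if
\begin{description}
\item[(s1)] $|E(H)|\ge d$,
\item[(s2)] $\deg_H(v)\le k$ for every ray $v$, and
\item[(s3)] $\lambda_G(\sigma(v),\sigma(c(H)))\ge k$ for every ray $v$.
\end{description}
A strong immersion of $S_{n,k}$ in $G$ \emph{respects} $(H,\sigma)$ if it sends the center to $\sigma(c(H))$ and the
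rays into $\sigma(R(H))$. The main result of~\cite{dk} is the following.

\begin{theorem}[Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{dk}]\label{thm-dk}
Let $k\ge 3$ and $n\ge 2$ be integers, and put $d(k)=(2k+1)^{8k+4}k^2(k+1)$. Every $k$-system of magnitude at least
$d(k)n$ in a graph $G$ is respected by some strong immersion of $S_{n,k}$ in $G$.
\end{theorem}

The proof in~\cite{dk} uses Frank's version~\cite{frank} of Mader's splitting theorem to pass, through several
reductions, to a graph in which all degrees except that of the center are bounded. It then shows that each ray
has $k$ short paths to the center, and selects rays that are far apart. We give a direct argument, with no
splitting off and no normal form, which proves more.

\begin{theorem}\label{thm-main}
Let $k$ and $n$ be positive integers and let $(H,\sigma)$ be a $k$-system in a graph $G$. If $H$ has at least
$6^{k-1}n$ rays, then some strong immersion of $S_{n,k}$ in $G$ respects $(H,\sigma)$.
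\end{theorem}

By (s1) and (s2), a $k$-system of magnitude $6^{k-1}kn$ has at least $6^{k-1}n$ rays. Since $6^{k-1}k\le d(k)$,
Theorem~\ref{thm-main} implies Theorem~\ref{thm-dk}.

The idea is to give each ray a private subgraph containing $j$ edge-disjoint paths to the center, and to follow an
augmenting path from the ray only until it touches the subgraph of another ray. Some rays are then given up, and
their subgraphs are used to connect the remaining rays in pairs. In each pair, one ray completes its augmenting
path through the subgraph of the other. The pairing is a standard fact about $T$-joins (compare Edmonds and
Johnson~\cite{ej}). Routing a terminal towards other terminals instead of all the way to the root is also a familiar
device in single-sink network design, see Chuzhoy and Khanna~\cite{ck} and Chekuri and Korula~\cite{cheko}.

The consequences drawn in~\cite{dk} inherit the new bound. The first concerns vertices of large degree.

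\begin{corollary}\label{cor-deg}
Let $k$ and $n$ be positive integers, and let $G$ be a $k$-edge-connected graph in which some vertex is adjacent to at
least $6^{k-1}n$ other vertices. Then every $n$-vertex graph of maximum degree at most $k$ has a strong immersion in $G$.
\end{corollary}

For weak immersions, and with a larger bound, Marx and Wollan~\cite{mw} proved such a statement by a method based on
tangles and tree-cut decompositions. The second consequence sharpens the separation theorem of~\cite{dk}, on which the
structure theorem of~\cite{dw} is built. There the bound reads $k|Y|+|K|<d(k)n$.

\begin{corollary}\label{cor-sep}
Let $k$ and $n$ be positive integers, and let $F$ be an $n$-vertex graph of maximum degree at most $k$ with no strong
immersion in a graph $G$. Let $c\in V(G)$ and $X\subseteq V(G)\setminus\{c\}$ satisfy $\lambda_G(x,c)\ge k$ for all
$x\in X$. Then there are $Y\subseteq X$ and $K\subseteq E(G)$ with $|Y|+|K|<6^{k-1}n$ such that $G-K-Y$ has no path
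from $c$ to $X\setminus Y$.
\end{corollary}

We do not know whether $d(k)$ in Theorem~\ref{thm-dk} can be replaced by a polynomial. It cannot be replaced by
anything less than $\lfloor (k+1)^2/4\rfloor$. To see this, take $n-1$ disjoint cliques of size $\lfloor (k+1)/2\rfloor$
and join each of their vertices to a new vertex $c$ by $\lceil (k+1)/2\rceil$ parallel edges. Exactly $s(k+1-s)$ edges
leave a set of $s$ vertices of one clique. Hence the edges at $c$ form a $k$-system of magnitude
$\lfloor (k+1)^2/4\rfloor(n-1)$. On the other hand, only $2k-2$ edges leave a set of two such vertices, so an immersion
of $S_{n,k}$ centered at $c$ would have at most one ray in each clique, which is impossible.

Section~\ref{sec-cor} derives the two corollaries from Theorem~\ref{thm-main}. The theorem itself is proved in
Section~\ref{sec-main}, which can be read independently.

\section{Corollaries}\label{sec-cor}

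Both deductions follow~\cite{dk}. Observe first that if $S_{n,k}$ has a strong immersion in $G$, then so does every
$n$-vertex graph $F$ of maximum degree at most $k$. Indeed, place the vertices of $F$ at the images of the rays, give each
end of each edge of $F$ its own path to the image of the center, and represent the edge by the union of its two paths.

\begin{proof}[Proof of Corollary~\ref{cor-deg}.]
Choose one edge from the given vertex to each of $6^{k-1}n$ other vertices. These edges form a $k$-system with $6^{k-1}n$
rays, so Theorem~\ref{thm-main} and the observation above apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sep}.]
Replace every edge of $G$ by two opposite arcs, delete all arcs whose tail is in $X$, and then add a new vertex $z$ and an
arc $xz$ for each $x\in X$. Give all arcs capacity $1$. An integral flow of value $6^{k-1}n$ from $c$ to $z$ would yield,
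after cancelling flow on opposite arcs, that many edge-disjoint paths in $G$ from $c$ to distinct vertices of $X$, with no
internal vertex in $X$. They would form a $k$-system with $6^{k-1}n$ rays, and by Theorem~\ref{thm-main}, $F$ would have a
strong immersion in $G$.

By the max-flow min-cut theorem, there is therefore a set $C$ of fewer than $6^{k-1}n$ arcs that meets every directed path from $c$
to $z$. Let $Y=\{x\in X: xz\in C\}$, and let $K$ consist of the edges of $G$ that gave rise to the other arcs of $C$.
A shortest path from $c$ to $X\setminus Y$ in $G-K-Y$ would extend to a directed path from $c$ to $z$ avoiding $C$, so there is
no such path.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

We use the augmenting path criterion for undirected graphs with unit capacities. Let $\PP$ be a set of pairwise
edge-disjoint paths, each directed from a vertex $v$ to another vertex $c$. A walk is \emph{$\PP$-admissible} if it
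never traverses an edge of a path of $\PP$ in the direction of that path.

\begin{theorem}[Ford and Fulkerson~\cite{ff}]\label{thm-aug}
Let $\PP$ be a set of $j$ pairwise edge-disjoint paths from $v$ to $c$ in a graph $G$, where $v\ne c$. Then
$\lambda_G(v,c)>j$ if and only if $G$ contains a $\PP$-admissible walk from $v$ to $c$.
\end{theorem}

The next lemma is folklore. Paths of length zero are allowed in it.

\begin{lemma}\label{lem-pair}
Let $W$ be a connected graph, let $A$ be a set of size $2m$, and let $q_v$ be a vertex of $W$ for each $v\in A$
(repetitions are allowed). Then $A$ can be split into pairs $\{u_1,v_1\},\ldots,\{u_m,v_m\}$ so that $W$ contains pairwise
edge-disjoint paths $L_1,\ldots,L_m$, where $L_i$ joins $q_{u_i}$ to $q_{v_i}$.
\end{lemma}
\begin{proof}
Ignoring disjointness, choose the pairs and the paths with the least total length. Suppose that two of the paths share an
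edge $xy$. Deleting it cuts each of them into a part ending at $x$ and a part ending at $y$. Join the two parts ending at
$x$, and likewise the two parts ending at $y$. The resulting walks pair up the same four elements of $A$ and have smaller total
length, a contradiction.
\end{proof}

\begin{definition}
Let $G$ be a graph with a fixed vertex $c$, let $R\subseteq V(G)\setminus\{c\}$, and let $j\ge 1$. A \emph{$j$-family} on $R$ consists of
pairwise edge-disjoint connected subgraphs $T_v$ of $G$, one for each $v\in R$, such that
$$c\in V(T_v),\qquad V(T_v)\cap R=\{v\},\qquad \lambda_{T_v}(v,c)\ge j.$$
We call $T_v$ the \emph{territory} of $v$.
\end{definition}

\begin{lemma}\label{lem-step}
Let $j,m\ge 1$, and let $R\subseteq V(G)\setminus\{c\}$ be a set of at least $6m$ vertices such that no edge has both ends
in $R$ and $\lambda_G(v,c)>j$ for all $v\in R$. If there is a $j$-family on $R$, then there is a $(j+1)$-family on some
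$m$-element subset of $R$.
\end{lemma}
\begin{proof}
Choose a $j$-family $(T_v:v\in R)$ with as many edges as possible. Then
\begin{equation}\label{eq-max}
\text{every edge with an end in a territory belongs to a territory.}
\end{equation}
Indeed, suppose that an edge $xy$ with $x\in V(T_v)$ is in no territory. If $y\notin R$, we can add it to $T_v$.
If $y\in R$, then $x\notin R$, and we can add it to $T_y$.

For each $v\in R$, fix a set $\PP_v$ of $j$ pairwise edge-disjoint paths from $v$ to $c$ in $T_v$. By Theorem~\ref{thm-aug}, $G$
contains a $\PP_v$-admissible walk from $v$ to $c$. Let $q_v$ be the first vertex of this walk that lies in a territory other than
$T_v$, say in $T_{f(v)}$. Such a vertex exists, since $c$ lies in every territory. Up to $q_v$, the walk stays in $T_v$: by
\eqref{eq-max}, an edge leaving a vertex that lies only in the territory $T_v$ must belong to $T_v$. We claim that
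\begin{equation}\label{eq-port}
\parbox{0.8\textwidth}{if a connected subgraph $L$ of $G$ contains $q_v$ and $c$ and shares no edge with $T_v$, then
$\lambda_{T_v\cup L}(v,c)\ge j+1$.}
\end{equation}
To see this, follow the walk from $v$ to $q_v$ and continue to $c$ inside $L$. This is a $\PP_v$-admissible walk in $T_v\cup L$,
so Theorem~\ref{thm-aug} applies to that graph.

Consider the auxiliary loopless graph on $R$ with one edge $vf(v)$ for each $v\in R$. None of its subgraphs has more edges than
vertices, so each nonempty subgraph has a vertex of degree at most two, and the graph is $3$-colorable. A largest color class
contains a set $A$ of size $2m$, and $f(v)\notin A$ for all $v\in A$. Let
$$W=\bigcup_{w\in R\setminus A}T_w.$$
This graph is connected, because all territories contain $c$. It contains $q_v$ for every $v\in A$. It contains no vertex of $A$,
and no edge of $T_v$ for any $v\in A$. Apply Lemma~\ref{lem-pair} to $W$ and $A$, obtaining pairs $\{u_i,v_i\}$ and paths $L_i$, and put
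$$T'_{v_i}=T_{v_i}\cup L_i\cup T_{u_i}\qquad\text{for } i=1,\ldots,m.$$
These subgraphs are connected and pairwise edge-disjoint, and the only vertices of $A$ in $T'_{v_i}$ are $u_i$ and $v_i$.
By \eqref{eq-port} with $L=L_i\cup T_{u_i}$, the subgraph $T'_{v_i}$ contains $j+1$ pairwise edge-disjoint paths from $v_i$ to $c$.
Hence we have a $(j+1)$-family on $\{v_1,\ldots,v_m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}.]
Let $c=\sigma(c(H))$ and $R=\sigma(R(H))$. Subdividing an edge of $G$ affects neither the hypothesis nor the conclusion, so we
may assume that no edge has both ends in $R$. For each ray of $H$, take the image under $\sigma$ of one edge incident with it.
Since $\sigma$ is strong, these images form a $1$-family on $R$.

We have $|R|\ge 6^{k-1}n$, and $\lambda_G(v,c)\ge k$ for all $v\in R$ by (s3). Applying Lemma~\ref{lem-step} for
$j=1,\ldots,k-1$ in turn, with $m=6^{k-1-j}n$, we obtain a $k$-family on a set of at least $n$ vertices of $R$. Take $n$ of these vertices,
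and in the territory of each choose $k$ pairwise edge-disjoint paths from it to $c$. All these paths are pairwise edge-disjoint, and none
has a chosen vertex in its interior. They form a strong immersion of $S_{n,k}$ that respects $(H,\sigma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cheko}
{\sc C.~Chekuri and N.~Korula}, {\em A graph reduction step preserving element-connectivity and applications},
arXiv:0902.2795 (2009).

\bibitem{cdks}
{\sc M.~Chudnovsky, Z.~Dvo\v{r}\'ak, T.~Klimo\v{s}ov\'a, and P.~Seymour}, {\em Immersion in four-edge-connected graphs},
J. Combin. Theory Ser. B, 116 (2016), pp.~208--218.

\bibitem{ck}
{\sc J.~Chuzhoy and S.~Khanna}, {\em Algorithms for single-source vertex connectivity},
in Proc. 49th IEEE Symposium on Foundations of Computer Science, 2008, pp.~105--114.

\bibitem{dmms}
{\sc M.~DeVos, J.~McDonald, B.~Mohar, and D.~Scheide}, {\em A note on forbidding clique immersions},
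Electron. J. Combin., 20(3) (2013), P55.

\bibitem{dk}
{\sc Z.~Dvo\v{r}\'ak and T.~Klimo\v{s}ov\'a}, {\em Strong immersions and maximum degree},
SIAM J. Discrete Math., 28 (2014), pp.~177--187; arXiv:1304.0728.

\bibitem{dw}
{\sc Z.~Dvo\v{r}\'ak and P.~Wollan}, {\em A structure theorem for strong immersions},
J. Graph Theory, 83 (2016), pp.~152--163.

\bibitem{ej}
{\sc J.~Edmonds and E.~L. Johnson}, {\em Matching, Euler tours and the Chinese postman},
Math. Programming, 5 (1973), pp.~88--124.

\bibitem{ff}
{\sc L.~R. Ford, Jr. and D.~R. Fulkerson}, {\em Flows in Networks}, Princeton University Press, 1962.

\bibitem{frank}
{\sc A.~Frank}, {\em On a theorem of Mader}, Discrete Math., 101 (1992), pp.~49--57.

\bibitem{mw}
{\sc D.~Marx and P.~Wollan}, {\em Immersions in highly edge connected graphs},
SIAM J. Discrete Math., 28 (2014), pp.~503--520.

\bibitem{wollan}
{\sc P.~Wollan}, {\em The structure of graphs not admitting a fixed immersion},
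J. Combin. Theory Ser. B, 110 (2015), pp.~47--66.

\end{thebibliography}

\end{document}
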